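\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newcommand{\Nesetril}{Ne\v{s}et\v{r}il}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Universal structures for forbidden patterns, by cutting cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Madelaine proved that every \emph{forbidden patterns problem}, with colours on elements and on tuples, agrees with a finite \emph{constraint satisfaction problem} on any class of relational structures that has \emph{low tree-depth decomposition}. We give a short, self-contained proof. Once elements are labelled with their depths, a cycle of a pattern can be cut open at its highest element, because every homomorphism to an input closes it again. The patterns thus become trees, for which a finite template is easy to write down. The proof uses neither cores nor an induction on tree-depth.
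\end{abstract}

\maketitle

\section*{Introduction}

A constraint satisfaction problem asks whether the input has a homomorphism to a fixed finite structure, the template. A forbidden patterns problem asks whether the input can be coloured so that none of finitely many connected coloured structures maps to it. Madelaine and Stewart~\cite{MS} introduced problems of the second kind as the combinatorial counterpart of Feder and Vardi's logic MMSNP~\cite{FV}. They are strictly more general: for instance, no finite template describes the triangle-free graphs.

The difference is caused by cycles. \Nesetril{} and Tardif~\cite{NT} showed that a finite set of uncoloured connected patterns can be traded for a template exactly when the patterns may be taken to be trees. On sparse inputs, however, all connected patterns can be traded in this way. Such \emph{restricted dualities} were found by H\"aggkvist and Hell~\cite{HH} for graphs of bounded degree, and by \Nesetril{} and Ossona de Mendez for proper minor closed classes~\cite{TD} and classes of bounded expansion~\cite{GradIII}. Madelaine~\cite{M} extended these results to arbitrary signatures and to patterns with coloured elements and tuples, on every class with low tree-depth decomposition. His theorem is the subject of this paper.

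The proofs known to us share two stages. The first shows that structures of bounded tree-depth have cores of bounded size. In~\cite{M}, following~\cite{TD}, this is done by an induction on tree-depth that produces a special involution in every large structure. One can also count primitive positive sentences of bounded quantifier rank~\cite{Rossman}. The second stage assembles the cores into a template. For this,~\cite{GradIII,M} use truncated products. The shortest treatment we know, due to \Nesetril{} and Ossona de Mendez~\cite{FO} (see also~\cite{Sparsity}), uses a single quotient defined from the maps onto the cores, and so still depends on the first stage.

Our proof needs no cores, and so has none to assemble. It reduces the theorem to the elementary case of trees, by the following observation.
\begin{quote}
\emph{If a walk in the closure of a rooted forest ends at the depth where it started, and is never nearer to the roots than that, then it is closed.}
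\end{quote}
So a pattern whose elements have prescribed depths need not demand that its cycles close up. It can be replaced by a tree with the same number of tuples.

Section~\ref{sec:prelim} contains the definitions and the statement of the theorem. Section~\ref{sec:trees} treats trees; this case is known, and we include its short proof. Section~\ref{sec:ltd} shows how to cut cycles and deduces the theorem. We end with a discussion of related work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Constraint satisfaction problems and forbidden patterns problems}

Fix a finite signature $\sigma$ of relation symbols of positive arity. A \emph{tuple} of a structure $S$ is an expression $(R,x_1,\dots,x_r)$ such that $R(x_1,\dots,x_r)$ holds in $S$; its \emph{entries} are the $x_j$. Maps act on tuples entry by entry, and a \emph{homomorphism} is a map that sends tuples to tuples. We write $S\to S'$ if there is one from $S$ to $S'$. The \emph{constraint satisfaction problem} with template $S'$ asks whether a finite input $S$ satisfies $S\to S'$.

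The \emph{incidence graph} of $S$ is the bipartite multigraph whose vertices are the elements and the tuples of $S$. For each position of each tuple, it has one edge joining the tuple to the entry in that position. A \emph{cycle} of $S$ is a cycle of this multigraph, where two parallel edges count as a cycle. A non-empty structure is \emph{connected} if its incidence graph is, that is, if it is not a disjoint union of two non-empty structures. A \emph{tree} is a finite connected structure with no cycle.

Let $\mathcal V$ and $\mathcal E$ be finite sets. A \emph{coloured structure} $A$ is a structure $\underline A$ together with a colour from $\mathcal V$ for each element and a colour from $\mathcal E$ for each tuple. \emph{Homomorphisms between coloured structures are always required to preserve both kinds of colours.}

A \emph{pattern} is a finite connected coloured structure. Given a finite set $\mathfrak F$ of patterns, we call $A$ \emph{valid} if no $F\in\mathfrak F$ satisfies $F\to A$. The \emph{yes-instances} of the \emph{forbidden patterns problem} given by $\mathfrak F$ are the finite structures that have a valid colouring.

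\subsection{Tree-depth and decompositions}

In a rooted forest, we count each node among its own ancestors. The \emph{depth} of a node is its number of ancestors, and two nodes are \emph{comparable} if one is an ancestor of the other. A structure has \emph{tree-depth at most $p$} if its elements are nodes of a rooted forest in which all depths are at most $p$ and the entries of each tuple are pairwise comparable.

A class $\mathcal C$ of finite structures has \emph{low tree-depth decomposition} if for every $p\ge1$ there is a $q$ with the following property. Each member of $\mathcal C$ can be partitioned into $q$ parts, possibly empty, so that any $p$ or fewer parts induce a substructure of tree-depth at most $p$.

\subsection{Restricted coloured dualities}

\begin{thm}[Madelaine~\cite{M}]\label{thm:main}
Let $\mathcal C$ be a class of finite structures with low tree-depth decomposition, and let $\mathfrak F$ be a finite set of patterns. There is a finite valid coloured structure $U$ such that, for every $S\in\mathcal C$,
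\[
S\text{ is a yes-instance}\quad\Longleftrightarrow\quad S\to\underline U .
\]
\end{thm}

In the terminology of~\cite{M}, the class $\mathcal C$ has \emph{all restricted coloured dualities}, and $\underline U$ is a \emph{universal structure}.

\begin{rem}
Every class of graphs of bounded expansion has low tree-depth decomposition~\cite{GradI}. The distinct entries of a tuple are pairwise adjacent in the Gaifman graph, so a decomposition of that graph is also one of the structure. Hence the theorem applies whenever the Gaifman graphs have bounded expansion, for example when they have bounded degree or exclude a minor.
\end{rem}

\section{Trees}\label{sec:trees}

This section needs no sparsity assumption. We identify two elements of a structure when the same small trees can be attached to them, and we check that no new small tree appears in the quotient. The result is a form of the existence of duals for trees~\cite{NT}. It holds for any finite sets of colours.

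\begin{lem}\label{lem:trees}
Let $A$ be a coloured structure, possibly infinite, and let $m\ge0$. There is a finite coloured structure $U$ such that $\underline A\to\underline U$ and, for every coloured tree $T$ with at most $m$ tuples, $T\to U$ implies $T\to A$.
\end{lem}

\subsection*{Construction of $U$}
Let $T$ be a coloured tree and $x$ one of its elements. We say that $(T,x)$ \emph{occurs at} an element $a$ of $A$ if some homomorphism $T\to A$ sends $x$ to $a$. The \emph{type} $\tau(a)$ is the set of pairs $(T,x)$, up to isomorphism, that occur at $a$ and have at most $m$ tuples. There are finitely many such pairs, so there are finitely many types.
\begin{itemize}
\item The elements of $U$ are the types $\tau(a)$. We give $\tau(a)$ the colour of $a$, which the one-element trees in $\tau(a)$ determine.
\item The tuples of $U$ are the images under $\tau$ of the tuples of $A$. For each tuple of $U$ we choose one preimage, its \emph{witness}, and give it the colour of that witness.
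\end{itemize}

\begin{proof}[Proof of Lemma~\ref{lem:trees}]
By construction, $\tau$ is a homomorphism $\underline A\to\underline U$. Let $h\colon T\to U$, where $T$ is a coloured tree with at most $m$ tuples. It suffices to show that $(T,x)\in h(x)$ for every element $x$ of $T$. We use induction on the number of tuples.

If there is no tuple, then $T$ is a single element with the colour of $h(x)$, and the assertion is clear. Otherwise $x$ is the entry $x_i$ of some tuple $t=(R,x_1,\dots,x_r)$. Let $(R,a_1,\dots,a_r)$ be the witness of $h(t)$. It has the colour of $t$, and $\tau(a_j)=h(x_j)$ for all $j$. Deleting $t$ splits $T$ into disjoint trees $T_1,\dots,T_r$, with $x_j$ in $T_j$. By induction, $(T_j,x_j)$ occurs at $a_j$. The union of the $r$ corresponding homomorphisms sends $t$ to the witness, so $(T,x)$ occurs at $a_i$. Hence $(T,x)\in\tau(a_i)=h(x)$.
\end{proof}

\section{Low tree-depth decomposition}\label{sec:ltd}

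We now prove Theorem~\ref{thm:main}. We gather the yes-instances into one structure and record depths in the colours of its elements. We then show that these depths let us replace patterns by trees, so that Lemma~\ref{lem:trees} provides the template.

\subsection{Labels}

Choose $p\ge1$ and $m$ so that every pattern in $\mathfrak F$ has at most $p$ elements and at most $m$ tuples. Let $q$ be the number of parts that $\mathcal C$ requires for this $p$. Take one validly coloured copy of each yes-instance in $\mathcal C$, up to isomorphism, and let $A$ be their disjoint union. Since patterns are connected, $A$ is valid.

The partitions of the summands combine into a partition of $A$ into parts numbered $1,\dots,q$. For each set $I$ of at most $p$ parts, let $A_I$ be the substructure they induce. Placing the forests of the summands side by side gives a forest $Y_I$ showing that $A_I$ has tree-depth at most $p$.

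The \emph{label} of an element $a$ of $A$ lists
\begin{itemize}
\item the colour of $a$;
\item the number of the part containing $a$; and
\item the depth of $a$ in $Y_I$, for each of the sets $I$ that include this part.
\end{itemize}
There are finitely many labels. A \emph{labelled structure} is a coloured structure whose element colours are labels; its tuple colours still come from $\mathcal E$. We write $A^*$ for $A$ with the colour of each element replaced by its label.

\subsection{Cutting cycles}

\begin{lem}\label{lem:cut}
Let $F$ be a finite connected labelled structure whose labels name at most $p$ parts. There is a labelled tree $T$, with as many tuples as $F$, such that $T\to F$ and such that $T\to A^*$ implies $F\to A^*$.
\end{lem}

\begin{proof}
Let $I$ be the set of parts named, and let $d(x)$ be the depth in $Y_I$ listed in the label of $x$. Suppose that $F$ has a cycle
\[
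x_0,\ t_1,\ x_1,\ \dots,\ x_{k-1},\ t_k,\ x_0\qquad(k\ge1),
\]
and start it at an element $x_0$ for which $d$ is least on the cycle. Add a new element $x'$ with the label of $x_0$, and substitute it for $x_0$ in the one position of $t_k$ that gives the last edge of the cycle. The modified tuple keeps its colour. The resulting structure $F'$ is still connected, and sending $x'$ back to $x_0$ shows that $F'\to F$.

Let $g\colon F'\to A^*$. As $g$ preserves labels, it takes its values in $A_I$, and each $g(x)$ has depth $d(x)$ in $Y_I$. Consider the nodes
\[
g(x_0),\ g(x_1),\ \dots,\ g(x_{k-1}),\ g(x').
\]
They all have depth at least $d(x_0)$. Consecutive ones lie in a common tuple of $A_I$, so they are comparable, and therefore have the same ancestor at depth $d(x_0)$. At the start of the sequence this ancestor is $g(x_0)$, and at the end it is $g(x')$. Thus $g(x')=g(x_0)$, and $g$ restricts to a homomorphism $F\to A^*$.

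Repeat this operation while a cycle remains. Each cut keeps the set of labels and the number of tuples. It adds a vertex to the incidence graph, which stays connected and keeps its number of edges. So the process stops, and it stops at the required tree $T$.
\end{proof}

\begin{exa}
Let $F$ be a labelled triangle on $x,y,z$, where $d(x)$ is least. Then $T$ is the path $x,y,z,x'$. Every image of this path in $A^*$ stays in the subtree of $Y_I$ rooted at its first node and ends at the depth of that node. So it is an image of the triangle.
\end{exa}

\subsection{Universal structure}

Apply Lemma~\ref{lem:trees} to $A^*$ and $m$, and call the resulting finite labelled structure $U^*$. Let $U$ be obtained from $U^*$ by replacing each label with the colour that it lists.

\begin{claim}
$U$ is valid.
\end{claim}

\begin{proof}
Suppose that $h\colon F\to U$ for some $F\in\mathfrak F$. Give each element $x$ of $F$ the label of $h(x)$, which lists the colour of $x$. This yields a labelled structure $F^*$ with $F^*\to U^*$. It has at most $p$ elements, so Lemma~\ref{lem:cut} applies and gives a tree $T$ with at most $m$ tuples and $T\to F^*\to U^*$. Then $T\to A^*$ by Lemma~\ref{lem:trees}, and hence $F^*\to A^*$ by Lemma~\ref{lem:cut}. Keeping only the colours, we get $F\to A$. This contradicts the validity of $A$.
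\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A yes-instance $S\in\mathcal C$ is isomorphic to a summand of $\underline A$, so $S\to\underline A\to\underline U$. Conversely, given a homomorphism $S\to\underline U$, give each element and each tuple of $S$ the colour of its image. A pattern that mapped to this coloured structure would also map to $U$. By the Claim, the colouring is therefore valid.
\end{proof}

\begin{rem}\label{rem:size}
The size of $U$ can be read off the construction. Let $r$ be the largest arity and put $n=mr+1$. A part belongs to at most $q^{p-1}$ sets $I$, so there are at most $L=|\mathcal V|\,q\,p^{q^{p-1}}$ labels. A tree with at most $m$ tuples has at most $n$ elements. Up to isomorphism, there are thus at most
\[
N=n\,L^{n}\bigl(1+|\sigma|\,|\mathcal E|\,n^{r}\bigr)^{m}
\]
pairs $(T,x)$, and $U$ has at most $2^N$ elements.
\end{rem}

\section{Conclusion}

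\subsection*{Our results}
Theorem~\ref{thm:main} follows from two short lemmas: small trees lift from a finite quotient, and depth labels turn patterns into trees. Neither the arities nor the colours of tuples call for a separate argument. The collapse of MMSNP$_1$ and MMSNP$_2$ to finite unions of constraint satisfaction problems on these classes is deduced in~\cite{M} from the statement of the theorem, so it carries over unchanged.

\subsection*{Some technical remarks}
The bound on the height of the forests serves only to make the set of labels finite. This is why the bound in Remark~\ref{rem:size} has a fixed number of exponentials, whereas the bound on cores in~\cite{M} gains an exponential with each level of tree-depth. For fixed patterns and growing $q$, on the other hand, the construction of~\cite{FO} gives a better bound than ours.

\subsection*{Related work}
Several ingredients are borrowed. Lemma~\ref{lem:trees} is essentially the existence half of the theorem of \Nesetril{} and Tardif~\cite{NT}, and recording which trees occur at an element is familiar from the study of tree duality~\cite{FV}. Our labels are the product colouring used in~\cite{GradIII} to pass from low tree-depth colourings to centred colourings. The observation about walks is the standard fact that depth is a vertex ranking~\cite{TD}. Quotients that preserve small patterns are the approximations of~\cite{FO}.

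Kun and \Nesetril{}~\cite{KN} showed that forbidding vertex-coloured trees yields constraint satisfaction problems. They treated bounded expansion separately, relying on~\cite{GradI,GradIII}. In database theory, Gottlob, Koch and Schulz~\cite{GKS} rewrite conjunctive queries over trees as unions of acyclic ones, and depth labels are a usual tool for evaluating queries on sparse structures (see~\cite{Tor}). The step that we have not found in the literature is Lemma~\ref{lem:cut}, with the resulting derivation of restricted dualities from the unrestricted duality for trees.

\begin{thebibliography}{99}

\bibitem{FV} T.~Feder and M.~Y. Vardi. The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory. \emph{SIAM J. Comput.} 28 (1998), 57--104.

\bibitem{GKS} G.~Gottlob, C.~Koch and K.~U. Schulz. Conjunctive queries over trees. \emph{J. ACM} 53 (2006), 238--272.

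\bibitem{HH} R.~H\"aggkvist and P.~Hell. Universality of $A$-mote graphs. \emph{European J. Combin.} 14 (1993), 23--27.

\bibitem{KN} G.~Kun and J.~\Nesetril. NP by means of lifts and shadows. In \emph{MFCS 2007}; arXiv:0706.3459.

\bibitem{M} F.~R. Madelaine. Universal structures and the logic of forbidden patterns. \emph{Log. Methods Comput. Sci.} 5 (2:13) (2009), 1--25; arXiv:0904.2521.

\bibitem{MS} F.~R. Madelaine and I.~A. Stewart. Constraint satisfaction, logic and forbidden patterns. \emph{SIAM J. Comput.} 37 (2007), 132--163.

\bibitem{TD} J.~\Nesetril{} and P.~Ossona de Mendez. Tree-depth, subgraph coloring and homomorphism bounds. \emph{European J. Combin.} 27 (2006), 1022--1041.

\bibitem{GradI} J.~\Nesetril{} and P.~Ossona de Mendez. Grad and classes with bounded expansion I. Decompositions. \emph{European J. Combin.} 29 (2008), 760--776.

\bibitem{GradIII} J.~\Nesetril{} and P.~Ossona de Mendez. Grad and classes with bounded expansion III. Restricted graph homomorphism dualities. \emph{European J. Combin.} 29 (2008), 1012--1024; arXiv:math/0508325.

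\bibitem{Sparsity} J.~\Nesetril{} and P.~Ossona de Mendez. \emph{Sparsity: Graphs, Structures, and Algorithms}. Springer, 2012.

\bibitem{FO} J.~\Nesetril{} and P.~Ossona de Mendez. On first-order definable colorings. arXiv:1403.1995, 2014.

\bibitem{NT} J.~\Nesetril{} and C.~Tardif. Duality theorems for finite structures (characterising gaps and good characterisations). \emph{J. Combin. Theory Ser. B} 80 (2000), 80--97.

\bibitem{Rossman} B.~Rossman. Homomorphism preservation theorems. \emph{J. ACM} 55 (2008), article 15.

\bibitem{Tor} S.~Toru\'nczyk. Aggregate queries on sparse databases. In \emph{PODS 2020}; arXiv:1912.12338.

\end{thebibliography}

\end{document}
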